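\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4,enumerate}

\newcommand{\E}{{\mathbb E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cB}{{\mathcal B}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Waiter-Client factor games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a fixed graph or uniform hypergraph $F$, the $F$-factor game is the biased Waiter-Client game in which Waiter wants Client to cover $n$ vertices by disjoint copies of $F$. We prove that its threshold bias has order $n^{1/m_1(F)}$, where $m_1(F)$ is the maximum $1$-density of $F$, so the logarithm in the random graph threshold disappears in the game. We prove the same for spanning cycles made of copies of $F$. We also show that Waiter can force any given $n$-vertex graph of maximum degree $\Delta$ with a bias of order $n^{2/(\Delta+1)}$, which is best possible.
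\end{abstract}

\section{Introduction} \label{sec::intro}

Waiter-Client games were introduced by Beck~\cite{Beck02}, who called them Picker-Chooser games. Let $X$ be a finite set, the \emph{board}, let $\cF$ be an increasing family of its subsets and let $b$ be a positive integer, the \emph{bias}. In a round of the $(b:1)$ game $(X,\cF)$, Waiter offers $b+1$ elements which have not been offered before. Client takes one of them and the others are discarded. Play stops when no further offer is possible, and Waiter wins if Client's set belongs to $\cF$. The \emph{threshold bias} is the largest $b$ for which Waiter has a winning strategy.

These games often behave as if Client's set were random. Bednarska-Bzd\c{e}ga, Hefetz and \L uczak~\cite{BHL} studied this phenomenon when Waiter wants copies of a fixed graph. Their main tool, the Big Family Theorem, says that if all but an exponentially small proportion of the sets of a given size are good for Waiter, then he can force a good set. He does so by always offering elements which lie in few of the remaining bad sets. Nenadov~\cite{N1} settled their conjecture on fixed graphs, and has recently shown that a proportion of one half is already enough. Below, a \emph{$p$-random} subset contains each element independently with probability $p$.

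\begin{theorem}[{\cite[Theorem 1.1]{N2}}] \label{th::N}
Let $\cF$ be an increasing family of subsets of a finite set $X$, and suppose that a $p$-random subset of $X$ belongs to $\cF$ with probability at least $1/2$. If $b+1\le 1/(128p)$, then Waiter wins the $(b:1)$ game $(X,\cF)$.
\end{theorem}

By the Park-Pham theorem~\cite{PP}, this determines every threshold bias up to a logarithmic factor. Nenadov~\cite{N2} conjectured that the true order is the reciprocal of the expectation threshold. The question is thus of most interest when the random threshold does contain a logarithm, and the classical examples of this are factors.

Let $k\ge2$ and let $H$ be a $k$-uniform hypergraph ($k$-graph) on $n$ vertices. In the \emph{$H$-game} the board is the edge set of the complete $k$-graph on $n$ vertices, and Waiter wins if Client claims a copy of $H$. An \emph{$F$-factor} is a spanning collection of vertex disjoint copies of $F$. Its behaviour is governed by the maximum $1$-density
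$$
m_1(F)=\max\left\{\frac{e(F')}{v(F')-1} : F'\subseteq F,\ v(F')\ge2\right\},
$$
and $F$ is \emph{strictly $1$-balanced} if the maximum is attained only by $F'=F$. Johansson, Kahn and Vu proved the following.

\begin{theorem}[\cite{JKV}] \label{th::JKV}
If $F$ is strictly $1$-balanced and has at least one edge, then the threshold for an $F$-factor in the binomial random $k$-graph is $n^{-1/m_1(F)}(\ln n)^{1/e(F)}$.
\end{theorem}

Theorems~\ref{th::N} and~\ref{th::JKV} give the best lower bounds we know of for such factor games. For triangle factors, for example, they and a first moment argument place the threshold bias between $c\,n^{2/3}(\ln n)^{-1/3}$ and $C n^{2/3}$. The logarithm is known to be superfluous for Hamilton cycles and perfect matchings in graphs~\cite{BHKL,CGH}, where expansion and Hall-type arguments are available. For comparison, the Maker-Breaker $K_r$-factor game with $r\ge4$ has the much smaller threshold bias $\Theta(n^{2/(r+2)})$~\cite{LN}.

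Our main result determines the order of the threshold bias of every factor game.

\begin{theorem} \label{th::factor}
For every $k$-graph $F$ with at least one edge there are positive constants $c$ and $C$ such that the following holds for all sufficiently large $n$ divisible by $v(F)$. Waiter wins the $F$-factor game on $n$ vertices if $b\le c\,n^{1/m_1(F)}$, and Client wins it if $b\ge Cn^{1/m_1(F)}$.
\end{theorem}

In particular, the threshold bias of the $K_r$-factor game is $\Theta(n^{2/r})$. Theorem~\ref{th::factor} confirms the prediction of~\cite{N2} for all factors, where the simplest hypergraph case, a single triple, is posed explicitly. We make no claim about arbitrary increasing families.

Clique factors are also the hardest graphs of a given maximum degree. In the random setting this was shown by Frankston, Kahn, Narayanan and Park~\cite{FKNP}, with a threshold that again contains a logarithm. In the game we obtain the following.

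\begin{theorem} \label{th::degree}
For every $\Delta\ge2$ there is a constant $c>0$ such that, for sufficiently large $n$ and $b\le c\,n^{2/(\Delta+1)}$, Waiter wins the $H$-game for every graph $H$ with $n$ vertices and maximum degree at most $\Delta$. This is best possible up to the value of $c$.
\end{theorem}

The method applies to some connected structures as well. Fix two vertices of $F$ and call them its first and last vertex. An \emph{$F$-chain} of length $\ell$ consists of $\ell$ copies of $F$, where the last vertex of each copy is identified with the first vertex of the next one. Identifying also the two ends of the chain gives an \emph{$F$-cycle}, which has $\ell(v(F)-1)$ vertices. Examples are loose Hamilton cycles~\cite{DF} and Frieze's $K_r$-cycles~\cite{Frieze}, whose random thresholds both contain a logarithm.

\begin{theorem} \label{th::cycle}
Theorem~\ref{th::factor} remains true for the spanning $F$-cycle in place of the $F$-factor, with $n$ divisible by $v(F)-1$.
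\end{theorem}

Let us describe the proof. We first study an auxiliary game in which Waiter may request a whole copy of $F$ from any sufficiently large set of copies. Here he never commits to one partial factor. He keeps track of a family of vertex sets, each left uncovered by some partial factor of Client, and he keeps this family big while its members shrink. If some vertices are uncovered unusually often, he covers one of them for good, and this makes the family denser. This step has no counterpart in a random graph, and it is what removes the logarithm. Otherwise he passes to almost all of the shadow of the family. At the end he finishes with the argument of the Big Family Theorem.

The requests must then be realised on the real board. This is a difficulty of its own as soon as $F$ has more than one edge, since different copies share edges and Waiter cannot afford new edges for each request. In the random setting factors are derived from hypergraph matchings by a coupling~\cite{Riordan}, which is of no use against an adversary. Instead we use the two-stage scheme devised for cliques in~\cite{BHL}: Waiter first forces many copies of $F$ with some edges missing, and later offers the missing edges. The new point is that only $n^{O(n)}$ requests can ever be made, whereas a random graph is unprepared for a given one with probability $\exp(-n^{1+\Omega(1)})$. The graphs which are prepared for all requests at once therefore form a big family, and Waiter can force one of them in advance.

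\subsection{Notation and terminology}

We write $v(G)$ and $e(G)$ for the numbers of vertices and edges of $G$, and $[n]$ for $\{1,\dots,n\}$. Logarithms and entropies are to base $e$, and $h(y)=-y\ln y-(1-y)\ln(1-y)$. We assume throughout that $n$ is sufficiently large. An element is \emph{free} if it has not been offered. Waiter can follow a strategy for a smaller board on any set of free elements without touching the others, and we often use Theorem~\ref{th::N} in this way.

The paper is organized as follows. Section~\ref{sec::client} contains Client's strategy. In Section~\ref{sec::request} we solve the auxiliary game. Section~\ref{sec::prob} contains the random construction which is used in Section~\ref{sec::criteria} to transfer the solution to blow-ups. In Section~\ref{sec::games} we deduce Theorems~\ref{th::factor}, \ref{th::cycle} and~\ref{th::degree}.

\section{Client's strategy} \label{sec::client}

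All our upper bounds come from Beck's potential method~\cite{Beck08}, in the following form.

\begin{proposition}[see {\cite[Proposition 2.1]{BHL}}] \label{prop::ES}
For every family ${\mathcal A}$ of subsets of the board, Client can ensure in a $(b:1)$ game that he fully claims at most $\sum_{A\in{\mathcal A}}(b+1)^{-|A|}$ members of ${\mathcal A}$.
\end{proposition}

\begin{lemma} \label{lem::client}
Let $F$ have at least one edge and let $H$ be a $k$-graph on $n$ vertices which contains at least $n/(2v(F))$ edge disjoint copies of $F$. If $b\ge 2v(F)\,n^{1/m_1(F)}$, then Client wins the $H$-game.
\end{lemma}

\begin{proof}
Let $F'\subseteq F$ attain $m_1(F)$. By Proposition~\ref{prop::ES}, Client can keep the number of his copies of $F'$ at most $n^{v(F')}(b+1)^{-e(F')}<n/(2v(F))$.
\end{proof}

\section{Request Theorem} \label{sec::request}

Let $v\ge2$ and let $V_1,\dots,V_v$ be disjoint copies of $[n]$. For a set $S$ of vertices write $S_i=S\cap V_i$. An \emph{$m$-set} is a set $S$ with $|S_i|=m$ for every $i$. A $1$-set $x$ is called a \emph{tuple}, and $x_i\in[n]$ denotes the label of its vertex in $V_i$. A \emph{matching} is a set of pairwise disjoint tuples, and it is \emph{perfect} if it has $n$ members.

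To a tuple $x$ we assign the arc $x_1\to x_2$ on the vertex set $[n]$. A matching is \emph{acyclic} if its arcs contain no directed cycle or loop. A perfect matching is \emph{cyclic} if its arcs form a single cycle. These two notions are needed only for Theorem~\ref{th::cycle}.

In a round of the \emph{request game}, Waiter names a non-empty set $B$ of tuples, called a \emph{request}, and Client chooses one tuple of $B$. Nothing is discarded. The \emph{density} of the request is $\beta(B)=|B|/n^v$.

\begin{theorem} \label{th::request}
For every $v\ge2$ and $0<\alpha\le1/3$ there are positive constants $\gamma$ and $L$ such that the following holds. Waiter can force Client's tuples to contain a cyclic perfect matching, using only requests of the following two kinds.
\begin{description}
\item[(i)] \emph{Local requests.} All tuples of $B$ contain one vertex, called the centre of $B$, none of them contains the centre of an earlier local request, and $|B|\ge\gamma n^{v-1}$.
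\item[(ii)] \emph{Global requests.} Each of these satisfies $\beta(B)\ge n^{-\alpha}$, and in every play the sum of $\beta(B)^{-2}$ over all of them is at most $Ln$.
\end{description}
\end{theorem}

\subsection{Preliminaries}

Put
$$
K=e^6,\quad \gamma=\frac{(2K)^{1-v}}4,\quad s=\frac{\alpha}{4(v+2)},\quad \tau_m=\left(\frac mn\right)^{2s},\quad \lambda_m=2-\left(\frac mn\right)^{s}.
$$
Choose $0<\delta\le1/2$ so small that every $0<y\le\delta$ satisfies
\begin{equation} \label{eq::delta}
y^{2s}\le\frac12\qquad\text{and}\qquad 2vy+vy^{2s}\ln\frac ey+h(y^{2s})\le\frac s4\,y^s .
\end{equation}
Let $m^+=\lfloor\delta n\rfloor$ and $m^-=\lceil n^{4s}\rceil$.

Suppose that an acyclic matching $M$ leaves exactly the $m$-set $U$ uncovered, where $m\ge2$. Its arcs split $[n]$ into $m$ directed paths, some of which may be single vertices. The terminal vertices of these paths are the labels of $U_1$, and their initial vertices are the labels of $U_2$. A tuple $x\subseteq U$ is \emph{forbidden} if $x_1$ and $x_2$ are the terminal and the initial vertex of the same path, and \emph{allowed} otherwise. Adding an allowed tuple keeps $M$ acyclic. Each value of $x_1$ is forbidden together with exactly one value of $x_2$, and vice versa.

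A \emph{position of level $m$} is a pair $(W,\cU)$ with the following properties.
\begin{enumerate}[(a)]
\item $W$ is an $N$-set with $N-m\ge n/2$, and it contains no centre of an earlier local request.
\item $\cU$ is a non-empty family of $m$-sets contained in $W$.
\item Every $U\in\cU$ is the set left uncovered by an acyclic matching $M_U$ of Client's tuples.
\end{enumerate}
We fix one such $M_U$ for each $U$, and the words forbidden and allowed refer to it. For $S\subseteq W$ with $|S_i|\le m$ for all $i$, let
$$
\rho(S)=|\{U\in\cU:S\subseteq U\}|\Big/\prod_{i=1}^v\binom{N-|S_i|}{m-|S_i|}.
$$
The \emph{density} of $\cU$ is $\rho=\rho(\emptyset)$, and the \emph{potential} of the position is
$$
\Psi=\max_S K^{-|S|}\rho(S).
$$
Clearly $\rho\le\Psi\le1$. The position is \emph{spread} if $\Psi=\rho$. Passing to a set $S$ which attains such a maximum is a standard way to obtain a spread family, see~\cite{ALWZ,KZ}.

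\subsection{Partial shadows}

We need a bound of Kruskal-Katona type which survives when a small part of the shadow is missing. Its proof follows that of Han's inequality~\cite{Han}; see~\cite{CY} for other uses of entropy in shadow problems. It is important that the missing part is multiplied by $\ln(eN/m)$ rather than by $\ln N$.

\begin{lemma} \label{lem::shadow}
Let $W$ be an $N$-set and let $1\le m<N$. Let $\cU$ be a family of $m$-sets in $W$ of density $\rho>0$, and let $\cU'$ be a family of $(m-1)$-sets in $W$ of density $\rho'$. Among the pairs $(U,x)$, where $U\in\cU$ and $x\subseteq U$ is a tuple, let $\xi$ be the proportion of those with $U\setminus x\notin\cU'$. If $\xi\le1/2$, then
$$
\ln\rho'\ge\left(1-\frac1m\right)\ln\rho-2\zeta,\qquad\text{where}\quad \zeta=v\ln\frac N{N-m}+\xi v\ln\frac{eN}m+h(\xi).
$$
\end{lemma}

\begin{proof}
Choose $U\in\cU$ uniformly, order each $U_i$ uniformly and independently, and let $X_j$ be the tuple of the $j$th vertices. The entropy of the resulting sequence is
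\begin{equation} \label{eq::total}
H(X_1,\dots,X_m)=\ln\big(|\cU|(m!)^v\big)\le\ln\rho+vm\ln N .
\end{equation}
Let $I_j$ be the indicator of the event $U\setminus X_j\notin\cU'$, which has probability $\xi$.

Given $I_j=0$, the sequence is uniform on a set of size $(1-\xi)|\cU|(m!)^v$, while $(X_i)_{i\ne j}$ takes at most $|\cU'|((m-1)!)^v$ values. Hence
$$
H(X_j\mid X_{<j},I_j=0)\ge H(X_j\mid (X_i)_{i\ne j},I_j=0)\ge\ln\left((1-\xi)\frac{\rho}{\rho'}(N-m+1)^v\right).
$$
Given $I_j=1$, the pair $(U,X_{\le j})$ is uniform on a set of size $\xi|\cU|(m!/(m-j)!)^v$, while $(U,X_{<j})$ takes at most $|\cU|(m!/(m-j+1)!)^v$ values. Hence, if $\xi>0$,
$$
H(X_j\mid X_{<j},I_j=1)\ge H(X_j\mid U,X_{<j},I_j=1)\ge\ln\big(\xi(m-j+1)^v\big).
$$
Now use $H(X_j\mid X_{<j})\ge H(X_j\mid X_{<j},I_j)$ and average over $j$. By the chain rule, \eqref{eq::total} and $m!\ge(m/e)^m$,
$$
\frac{\ln\rho}m+v\ln N\ge(1-\xi)\left(\ln\frac\rho{\rho'}+v\ln(N-m)\right)+\xi v\ln\frac me-h(\xi).
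$$
This gives $(1-\xi)\ln(\rho'/\rho)\ge\frac1m\ln(1/\rho)-\zeta$. The lemma follows since $\ln(1/\rho)\ge0$ and $1/2\le1-\xi\le1$.
\end{proof}

\subsection{Waiter's strategy}

Theorem~\ref{th::request} will follow from four lemmata. The first produces an initial position, the next two lower the level by one, and the last ends the game.

\begin{lemma} \label{lem::open}
With $O(n)$ requests of density $\Omega(1)$, Waiter can reach a position of level $m^+$ with $\rho\ge e^{-m^+}$.
\end{lemma}

\begin{proof}
Write $m=m^+$. Choose a constant $\eps>0$ such that $a=\lceil\eps n\rceil$ satisfies $2a\le m$ and $\binom n{2a}^v\le e^m$.

Let ${\mathcal A}$ be the current family of $a$-sets which contain no tuple of Client. On average, a tuple lies in a proportion at least $\eps^v$ of them. So the tuples which lie in a proportion at least $\eps^v/2$ form a set of density at least $\eps^v/2$, and Waiter requests this set. Since initially $|{\mathcal A}|\le2^{vn}$, the family is empty after at most $\lceil2vn/\eps^v\rceil$ requests.

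Let $Z$ be any $(m-2a)$-set. We greedily build an acyclic matching of Client's tuples which avoids $Z$. Suppose that more than $2a$ vertices of each $V_i\setminus Z$ are uncovered. Choose $a$ of them in $V_1$. These are forbidden with at most $a$ vertices of $V_2$, so we can extend them to an uncovered $a$-set which avoids $Z$ and contains only allowed tuples. One of these tuples is Client's, and we add it. The process ends with an uncovered $m$-set which contains $Z$.

Let $W$ consist of all vertices and let $\cU$ be the family of $m$-sets obtained in this way. Each of them contains $\binom m{2a}^v$ sets $Z$, and so
$$
\rho\ge\left(\frac{\binom n{m-2a}}{\binom m{2a}\binom nm}\right)^{v}=\binom{n-m+2a}{2a}^{-v}\ge e^{-m}. \qedhere
$$
\end{proof}

\begin{lemma} \label{lem::local}
Suppose that a position of level $m\ge4$ is not spread and that $\Psi\ge e^{-2m}$. With one local request, Waiter can reach a position of level $m-1$ and potential at least $e^4\Psi$.
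\end{lemma}

\begin{proof}
Let $S\ne\emptyset$ attain the maximum in the definition of $\Psi$. Since $K^{-|S|}\ge\Psi$, we have $|S|\le m/3$. Fix $u\in S$ and call a tuple $x\subseteq W$ a \emph{candidate} if $x\cap S=\{u\}$. There are at least $(n/2)^{v-1}$ candidates. By double counting, the average of $\rho(S\cup x)$ over all candidates is $\rho(S)$. By the choice of $S$, each candidate satisfies $\rho(S\cup x)\le K^{v-1}\rho(S)$.

Define $\rho^*(x)$ in the same way as $\rho(S\cup x)$, but counting only those $U$ for which $x$ is allowed. Let $S\subseteq U\in\cU$. Among the candidates in $U$, at least one of the coordinates $x_1,x_2$ ranges over at least $2m/3>2$ values, so at most half of these candidates are forbidden. The average of $\rho^*(x)$ is therefore at least $\rho(S)/2$. It follows that a proportion at least $K^{1-v}/4$ of the candidates satisfy $\rho^*(x)\ge\rho(S)/4$. Waiter requests these candidates. By (a) and the choice of $\gamma$, this is a local request with centre $u$.

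Suppose that Client chooses $x$. Let $W'=W\setminus x$ and
$$
\cU'=\{U\setminus x: U\in\cU,\ S\cup x\subseteq U,\ x\text{ is allowed for }U\}.
$$
Then $(W',\cU')$ is a position of level $m-1$, in which $\rho'(S\setminus\{u\})=\rho^*(x)$. Its potential is at least $K^{1-|S|}\rho(S)/4=K\Psi/4\ge e^4\Psi$.
\end{proof}

\begin{lemma} \label{lem::global}
Suppose that a position of level $m$ is spread, that $m^-\le m\le m^+$ and that $\rho\ge\exp(-\lambda_mm)$. With $O(1/\tau_m)$ requests of density $\Omega(\tau_m)$, Waiter can reach a position of level $m-1$ and density at least $\exp(-\lambda_{m-1}(m-1))$.
\end{lemma}

\begin{proof}
Write $\tau=\tau_m$ and note that $2/m\le\tau\le1/2$. Waiter keeps $W$ and builds a family $\cU'$, which is initially empty. Whenever Client chooses a tuple $x$, Waiter adds $U\setminus x$ to $\cU'$ for every $U\in\cU$ in which $x$ is an allowed tuple. Let $\rho'$ and $\xi$ be as in Lemma~\ref{lem::shadow}. Waiter stops as soon as $\rho'\ge e^2\rho$ or $\xi<\tau$.

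Suppose that he has not stopped, and let $g(x)$ be the amount by which $\rho'$ would grow if Client chose $x$. A proportion $1/m$ of the pairs $(U,x)$ are forbidden, so
$$
\sum_xg(x)\ge\left(\xi-\frac1m\right)\frac{|\cU|m^v}{\binom N{m-1}^v}=\left(\xi-\frac1m\right)\rho\,(N-m+1)^v\ge2^{-v-1}\tau\rho\,n^v .
$$
As the position is spread, $g(x)\le\rho(x)\le K^v\rho$ for $x\subseteq W$, and $g(x)=0$ for other tuples. Hence the tuples with $g(x)\ge2^{-v-2}\tau\rho$ form a set of density at least $2^{-v-2}K^{-v}\tau$, and Waiter requests it. He stops after at most $1+e^22^{v+2}/\tau$ requests.

If he stops with $\rho'\ge e^2\rho$, then we are done, because $\lambda_m\le\lambda_{m-1}\le2$. Otherwise $\xi<\tau$. Put $y=m/n$. Since $\ln(N/(N-m))\le2y$, Lemma~\ref{lem::shadow} and~\eqref{eq::delta} give
$$
\ln\rho'\ge-\lambda_m(m-1)-\frac s2\,y^s .
$$
By concavity, $(m-1)(\lambda_{m-1}-\lambda_m)\ge(m-1)sm^{s-1}n^{-s}\ge sy^s/2$, which completes the proof.
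\end{proof}

\begin{lemma} \label{lem::close}
From a spread position of level $2\le m\le m^-$, Waiter can force a cyclic perfect matching with $o(n^\alpha)$ requests of density at least $n^{-\alpha}$.
\end{lemma}

\begin{proof}
For each $U\in\cU$ fix a set $Q_U$ of $m$ tuples which completes $M_U$ to a cyclic perfect matching. Call a set of tuples \emph{good} if it contains some $Q_U$. Let $q=(2Km/n)^v$, $p=2mq$ and $T=\lceil10pn^v\rceil$. Then $T=O(m^{v+1})=o(n^\alpha)$.

We first show that at least half of all sets of $T$ tuples are good. Let $U$ and $U'$ be independent uniform members of $\cU$. As the position is spread, every set $Y$ of $j$ disjoint tuples satisfies
$$
\Pr(Y\subseteq Q_U)\le\Pr\Big(\bigcup Y\subseteq U\Big)\le K^{vj}(m/N)^{vj}\le q^j.
$$
Let $Z$ count the members $U$ of $\cU$ for which $Q_U$ lies in a $p$-random set of tuples. Then
$$
\frac{\E Z^2}{(\E Z)^2}=\E\,p^{-|Q_U\cap Q_{U'}|}\le\sum_{j=0}^m\binom mj\left(\frac qp\right)^j\le e^{1/2},
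$$
so the $p$-random set is good with probability at least $e^{-1/2}>0.6$. By Markov's inequality it has more than $T$ elements with probability at most $0.1$. Since supersets of good sets are good, the claim follows.

Waiter now argues as in the Big Family Theorem. After $t$ further rounds, let $\pi_t$ be the proportion of good sets among the sets of $T$ tuples which contain the $t$ tuples chosen in these rounds. Thus $\pi_0\ge1/2$. Over the $n^v-t$ possible next tuples, $\pi_{t+1}$ has average $\pi_t$ and is at most $1$. So, as long as $\pi_t\ge1/4$, a proportion at least $1/(4T)$ of them give $\pi_{t+1}\ge\pi_t-1/(4T)$. Waiter requests these tuples, which have density at least $1/(8T)\ge n^{-\alpha}$. In the end $\pi_T\ge1/4$, which means that the $T$ chosen tuples form a good set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th::request}]
Waiter starts with Lemma~\ref{lem::open}. He then descends from level $m^+$ to level $m^-$, using Lemma~\ref{lem::global} in spread positions and Lemma~\ref{lem::local} in all others. Since $1\le\lambda_m\le\lambda_{m-1}\le2$, this maintains $\Psi\ge\exp(-\lambda_mm)$.

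From level $m^-$ on, he uses Lemma~\ref{lem::local} until the position is spread. After $j$ such steps we have $1\ge\Psi\ge\exp(-2m^-+4j)$. Hence the lemma remains applicable and $j\le m^-/2$. He finishes with Lemma~\ref{lem::close}.

We regard all requests other than those of Lemma~\ref{lem::local} as global. Their densities are at least $n^{-\alpha}$, because $\tau_m\ge n^{-2s}$. The sum of $\beta(B)^{-2}$ over them is at most
$$
O(n)+O\Big(\sum_{m=1}^{n}(n/m)^{6s}\Big)+o(n^{3\alpha})=O(n). \qedhere
$$
\end{proof}

\section{Probabilistic tools} \label{sec::prob}

\subsection{Preliminaries}

A \emph{pattern} is a hypergraph $F$ on $[v]$, where $v\ge2$, in which every edge has at least two vertices. Edges may be repeated and may have different sizes. For $J\subseteq[v]$ let $e(J)$ be the number of edges contained in $J$, so that $m_1(F)=\max_{|J|\ge2}e(J)/(|J|-1)$.

The \emph{$n$th blow-up} of $F$ is the disjoint union $X$ of the sets $X_f=\prod_{i\in f}V_i$ over all edges $f$ of $F$. The projection of a tuple $x$ to $X_f$ is denoted by $x_f$.

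We use the following form of Janson's inequality.

\begin{theorem}[see {\cite[Theorem 2.14]{JLR}}] \label{th::Janson}
Let $\Gamma$ be a random set which contains the elements of a finite set independently, with possibly different probabilities. Let $A_i$ be the event $S_i\subseteq\Gamma$, and let $\mu=\sum_i\Pr(A_i)$. If $\sum_{j:S_j\cap S_i\ne\emptyset}\Pr(A_j\mid A_i)\le2$ for every $i$, where the sum includes $j=i$, then with probability at least $1-e^{-\mu/4}$ some $A_i$ holds.
\end{theorem}

\subsection{Preparing for all requests}

In this subsection $F$ is a strictly $1$-balanced pattern with $r\ge1$ edges, and $g$ is one of its edges. Note that $F$ has no isolated vertices. Put $\eta=1/r$ and $\kappa=n^{1/m_1(F)}=n^{(v-1)/r}\ge n^\eta$. For every $J\subsetneq[v]$ with $e(J)\ge1$ we have
\begin{equation} \label{eq::strict}
n^{v-|J|}\kappa^{e(J)-r}=n^{1-|J|+e(J)(v-1)/r}\le n^{-\eta},
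\end{equation}
because the middle exponent is a negative multiple of $1/r$.

Fix a deterministic strategy given by Theorem~\ref{th::request} for $\alpha=\eta/8$, with its constants $\gamma$ and $L$. Let $\cB$ be the set of all requests which occur in some play of this strategy. Distinct local requests of one play have distinct centres, so a play lasts at most $(L+v)n$ rounds. Each round has at most $n^v$ outcomes, and thus
\begin{equation} \label{eq::few}
|\cB|\le\exp(O(n\ln n)).
\end{equation}
A global request has \emph{rank} $j\ge1$ if $2^{-j}<\beta(B)\le2^{1-j}$. A play contains at most $4^{1-j}Ln$ global requests of rank $j$.

\begin{lemma} \label{lem::prepare}
There is a constant $C$ such that the following holds for $p=C/\kappa$ and $b+1\le1/(128p)$. The blow-up $X$ can be partitioned into sets $R,P,D_1,D_2,\dots$ so that, with probability at least $1/2$, a $p$-random subset $G$ of $R$ has both of the following properties.
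\begin{enumerate}[{\bf (P1)}]
\item Let $B\in\cB$ be a global request of rank $j$. Then at least $z_j=4^{1-j}Ln(b+1)$ elements of $D_j$ have the form $x_g$, where $x\in B$ and $x_f\in G$ for every edge $f\ne g$.
\item Let $B\in\cB$ be a local request with centre in $V_i$, and let $P_B=P\cap\{x_f:x\in B,\ f\ni i\}$. Then a $p$-random subset $Y$ of $P_B$ has the following property with probability at least $1/2$: some $x\in B$ satisfies $x_f\in Y$ for all $f\ni i$ and $x_f\in G$ for all $f\not\ni i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\theta=\gamma/(6r)$ and choose $C\ge1$ with $(\theta C)^r\ge\max\{4L+4,\,16/\gamma\}$. Independently, put each element of $X$ into $R$ with probability $\theta$, into $D_j$ with probability $\theta2^{-j}$, and into $P$ with probability $1-2\theta$. Then choose $G$. It suffices to show that (P1) and (P2) hold with probability $1-o(1)$ over both choices. For each request we add some auxiliary randomness and estimate one probability in two ways.

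Starting with (P1), fix a global request $B$ of rank $j$. Let $q=n^{\eta/2}/\kappa\le1/2$ and let $Y$ be a $q$-random subset of $D_j\cap X_g$. For $x\in B$, let $A_x$ be the event that $x_g\in Y$ and $x_f\in G$ for all $f\ne g$. An element of $X_g$ lies in $Y$ with probability $\theta2^{-j}q$, any other element lies in $G$ with probability $\theta p$, and all these events are independent. Since $n^v\kappa^{-r}=n$,
$$
\mu=|B|\,\theta2^{-j}q(\theta p)^{r-1}\ge4^{-j}n^{1+\eta/2}(\theta C)^r/C .
$$
Fix $x$, and let $x'\ne x$ agree with $x$ exactly in the coordinates of $J$. The two events involve a common element only if $e(J)\ge1$. In this case $\Pr(A_{x'}\mid A_x)\le C^rn^{\eta/2}\kappa^{e(J)-r}$, and there are at most $n^{v-|J|}$ such tuples $x'$. By~\eqref{eq::strict}, the sum in Theorem~\ref{th::Janson} is at most $1+2^vC^rn^{-\eta/2}\le2$. So the probability that no $A_x$ holds is at most $e^{-\mu/4}$.

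On the other hand, condition on a partition and a set $G$ for which (P1) fails for $B$. Then no $A_x$ holds with probability at least
$$
(1-q)^{z_j}\ge e^{-2qz_j}\ge\exp\big(-4^{-j}n^{1+\eta/2}L/C\big).
$$
We compare the two estimates, using the choice of $C$ and $2^{-j}\ge n^{-\eta/8}/2$. This shows that (P1) fails for $B$ with probability at most
\begin{equation} \label{eq::P1}
\exp\big(-4^{-j}n^{1+\eta/2}/C\big)\le\exp\big(-n^{1+\eta/4}/(4C)\big).
\end{equation}

Next, we consider (P2). Call $X_f$ \emph{typical} if every vertex lies in at most $3\theta n^{|f|-1}$ elements of $X_f\setminus P$. By Chernoff's bound, with probability $1-o(1)$ every $X_f$ is typical. Fix a local request $B$ with centre in $V_i$. Condition on the partition of the sets $X_f$ with $f\ni i$, and assume that they are typical. Then
$$
B'=\{x\in B:x_f\in P\text{ for all }f\ni i\}
$$
has at least $(\gamma-3r\theta)n^{v-1}=\gamma n^{v-1}/2$ elements.

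Let $T=\lceil n^{1+\eta/2}\rceil$ and let $Y_1,\dots,Y_T$ be independent $p$-random subsets of $P_B$. For $t\in[T]$ and $x\in B'$, let $A_{t,x}$ be the event that $x_f\in Y_t$ for all $f\ni i$ and $x_f\in G$ for all $f\not\ni i$. We apply Theorem~\ref{th::Janson} to the disjoint union of $Y_1,\dots,Y_T$ and the part of $G$ lying in the sets $X_f$ with $f\not\ni i$. Here
$$
\mu\ge T\,\frac\gamma2\,n^{v-1}(\theta p)^r=\frac{\gamma(\theta C)^r}2\,T\ge8T .
$$
Fix $(t,x)$. By~\eqref{eq::strict}, the pairs $(t,x')$ with $x'\ne x$ contribute at most $2^vC^rn^{-\eta}$ to the sum in the theorem. A pair $(t',x')$ with $t'\ne t$ contributes only if the set $J=\{j\ne i:x'_j=x_j\}$ satisfies $e(J)\ge1$. Given $J$, there are at most $Tn^{v-1-|J|}$ such pairs, and each has conditional probability at most $p^{r-e(J)}$. By~\eqref{eq::strict}, these pairs contribute at most $2^vC^rTn^{-1-\eta}=o(1)$. So the probability that no $A_{t,x}$ holds is at most $e^{-2T}$.

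If $G$ is such that (P2) fails for $B$, then the same event has conditional probability at least $2^{-T}$. Therefore (P2) fails for $B$ with probability at most $2^Te^{-2T}\le e^{-T}$. Together with~\eqref{eq::few} and~\eqref{eq::P1}, a union bound over $\cB$ completes the proof.
\end{proof}

\section{A winning criterion for blow-ups} \label{sec::criteria}

We now combine the two previous sections. In a Waiter-Client game on the blow-up of a pattern $F$, we say that a tuple $x$ is \emph{claimed} if Client owns $x_f$ for every edge $f$ of $F$.

\begin{theorem} \label{th::blowup}
For every pattern $F$ with at least one edge there is a constant $c>0$ such that the following holds. If $b\le c\,n^{1/m_1(F)}$, then in the $(b:1)$ game on the $n$th blow-up of $F$, Waiter can force a cyclic perfect matching of claimed tuples.
\end{theorem}

\begin{proof}
Assume first that $F$ is strictly $1$-balanced. Take $C$, $p$ and the partition from Lemma~\ref{lem::prepare}, and let $c=1/(256C)$, so that $b+1\le1/(128p)$. Waiter's strategy has two stages.

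\medskip
\noindent\textbf{Stage I:} Playing on $R$, Waiter forces Client to claim a set $G$ which satisfies (P1) and (P2).

\medskip
\noindent\textbf{Stage II:} Waiter runs the fixed strategy for the request game. For each request $B$ he forces some tuple of $B$ to be claimed, and treats this tuple as Client's answer. For a global request of rank $j$ he offers only elements of $D_j$, and for a local request $B$ only elements of $P_B$.

\medskip
Both (P1) and (P2) are increasing properties of $G$, so Stage I is possible by Lemma~\ref{lem::prepare} and Theorem~\ref{th::N}.

For a global request of rank $j$, Waiter plays a single round, in which he offers $b+1$ free elements from among those given by (P1). Such elements exist, since fewer than $z_j/(b+1)$ rounds, and hence at most $z_j/(b+1)-1$ after rounding $Ln$ up to a multiple of $4^{j-1}$ if necessary, precede this one on $D_j$. More directly, this request and the earlier ones of rank $j$ number at most $4^{1-j}Ln$, so together they need at most $z_j$ elements. Whichever element Client takes, a tuple of $B$ becomes claimed.

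Now let $B$ be a local request. Every element of $P$ offered so far contains the centre of an earlier local request, and no element of $P_B$ does. Hence all of $P_B$ is free. By (P2) and Theorem~\ref{th::N}, Waiter can force a claimed tuple of $B$ by playing on $P_B$. Thus Stage II can be carried out, and it produces the required matching.

For general $F$ we use induction on $v$ and contract a densest part, as is done for random graphs in~\cite{GM}. Let $d=m_1(F)$ and let $J$ be an inclusion-minimal set with $|J|\ge2$ and $e(J)=d(|J|-1)$. The pattern induced on $J$ is strictly $1$-balanced, so we may assume that $J\ne[v]$. Playing on the sets $X_f$ with $f\subseteq J$, Waiter forces a perfect matching $M$ of claimed tuples of $\prod_{i\in J}V_i$. If $1,2\in J$, he makes $M$ cyclic with respect to these two coordinates.

Let $F'$ be obtained from $F$ by deleting the edges inside $J$ and merging $J$ into one vertex $*$, keeping repeated edges. Every remaining edge has at least two vertices, so $F'$ is a pattern. If $*\in I\subseteq V(F')$, then the number of edges of $F'$ inside $I$ is
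$$
e\big((I\setminus\{*\})\cup J\big)-e(J)\le d(|I|+|J|-2)-d(|J|-1)=d(|I|-1).
$$
Sets which avoid $*$ span the same edges as in $F$. Hence $m_1(F')\le d$.

Take $M$ as the part $V_*$. Replacing a member of $M$ by its vertices in the parts indexed by $f\cap J$ maps the blow-up of $F'$ injectively into the sets $X_f$ with $f\not\subseteq J$, which are still free. If exactly one of $1,2$ lies in $J$, then $*$ takes over its role, and each member of $M$ gets the label of its vertex in that part. If both lie in $J$, any two vertices of $F'$ may play their roles. By induction, Waiter can force a cyclic perfect matching of claimed tuples for $F'$; this is trivial if $F'$ has no edges. Together with $M$, it gives the required matching for $F$.
\end{proof}

\section{Factor, cycle and bounded degree games} \label{sec::games}

Client's side of Theorems~\ref{th::factor} and~\ref{th::cycle} follows from Lemma~\ref{lem::client}. So does the sharpness of Theorem~\ref{th::degree}, by taking for $H$ a union of $\lfloor n/(\Delta+1)\rfloor$ disjoint copies of $K_{\Delta+1}$ and isolated vertices. It remains to give Waiter's strategies.

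\begin{proof}[Proof of Theorem~\ref{th::factor}]
Split the vertices into $v(F)$ parts of equal size and apply Theorem~\ref{th::blowup} to the resulting blow-up of $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th::cycle}]
Every $F$-chain has maximum $1$-density $m_1(F)$, since each copy of $F$ meets the previous ones in a single vertex. Let $F^*$ be the $F$-chain of length four. Name its first vertex $1$, its last vertex $2$ and the vertex shared by its second and third copy $3$. No edge of $F^*$ contains two of these three vertices.

Write $n=(4t+\ell)(v(F)-1)$ with $1\le\ell\le4$. Choose a set $Z$ of between $t/2$ and $t$ vertices whose size is divisible by the order of the $F$-chain of length $\ell$. By Theorem~\ref{th::factor}, Waiter can force such a chain $Q$ by playing inside $Z$. Let $y$ be its first and $y'$ its last vertex.

There are $4t(v(F)-1)-1$ vertices outside $Q$. Split them into a set $A$ of size $t-1$ and sets $V_3,\dots,V_{v(F^*)}$ of size $t$, with $Z\setminus V(Q)\subseteq V_3$. Let $V_1=A\cup\{y'\}$ and $V_2=A\cup\{y\}$. Each vertex of $A$ gets the same label in both sets, and $y$ and $y'$ get the remaining label.

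Although $V_1$ and $V_2$ overlap, distinct elements of the blow-up of $F^*$ correspond to distinct $k$-sets, because the first and the last copy of $F$ in $F^*$ are disjoint. Each of these $k$-sets has at most one vertex in $Z$, so it is free. By Theorem~\ref{th::blowup}, Waiter can force a cyclic perfect matching of claimed tuples. The corresponding $t$ chains, together with $Q$, form a spanning $F$-cycle.
\end{proof}

For Theorem~\ref{th::degree} we need the theorem of Frankston, Kahn, Narayanan and Park.

\begin{theorem}[\cite{FKNP}] \label{th::FKNP}
There is an absolute constant $C_0$ such that the following holds. Let $A$ be a random subset of a finite set $X$ which always has at most $\ell$ elements, where $\ell\ge2$. Suppose that $\Pr(S\subseteq A)\le q^{|S|}$ for every $S\subseteq X$. If $C_0\,q\ln\ell\le p\le1$, then a $p$-random subset of $X$ contains one of the possible values of $A$ with probability at least $1/2$.
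\end{theorem}

It shows that graphs without $K_{\Delta+1}$ can be forced with room to spare. The calculation is standard, see~\cite{FKNP,KMP}.

\begin{lemma} \label{lem::sparse}
Let $\Delta\ge2$ and $\eps>0$ be fixed and let $b\le n^{2/(\Delta+1)}$. Let $Z'\subseteq Z$ be sets of vertices of $K_n$ such that each of $|Z'|$ and $|Z\setminus Z'|$ is either zero or at least $\eps n$. Let $H'$ be a $K_{\Delta+1}$-free graph with $|Z|$ vertices, maximum degree at most $\Delta$ and an independent set $I$ of size $|Z'|$. Then Waiter can force a copy of $H'$ on $Z$, offering only pairs in $Z$ which are not contained in $Z'$.
\end{lemma}

\begin{proof}
A subgraph of $H'$ with $j\ge2$ vertices has at most $\binom j2$ edges if $j\le\Delta$, at most $\binom j2-1$ edges if $j=\Delta+1$, and at most $\Delta j/2$ edges in any case. It follows that
$$
m_1(H')\le d:=\frac{\Delta+1}2-\frac1{2(\Delta+1)} .
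$$
Let $\varphi:V(H')\to Z$ be a uniformly random bijection with $\varphi(I)=Z'$. Any $j$ vertices receive prescribed images with probability at most $(e/(\eps n))^j$.

Let $S$ be a set of pairs, viewed as a graph with $j\le2|S|$ vertices, none of them isolated, and $i$ components. It has at most $n^i\Delta^j$ embeddings into $H'$, and if it has any, then $|S|\le d(j-i)$. Hence
$$
\Pr\big(S\subseteq\varphi(E(H'))\big)\le(e\Delta/\eps)^jn^{i-j}\le\big((e\Delta/\eps)^2n^{-1/d}\big)^{|S|}.
$$
Since $n^{-1/d}\ln n=o(n^{-2/(\Delta+1)})$, the lemma follows from Theorems~\ref{th::FKNP} and~\ref{th::N}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th::degree}]
Let $r=\Delta+1$ and note that $m_1(K_r)=r/2$. Every copy of $K_r$ in $H$ is a component. So $H$ is the disjoint union of $t$ copies of $K_r$ and a $K_r$-free graph $H_0$, for some $t\ge0$.

Assume first that $v(H_0)\le n/(4r)$, so that $t\ge n/(2r)$. Choose a set $Z$ of $\lfloor n/(2r)\rfloor$ vertices. By Lemma~\ref{lem::sparse}, applied with $Z'=\emptyset$ to $H_0$ with isolated vertices added, Waiter forces a copy of $H_0$ inside $Z$. Split the $rt$ vertices outside this copy into $r$ parts of size $t$, with all those in $Z$ in one part. All pairs between different parts are free, and Theorem~\ref{th::blowup} yields the $t$ cliques.

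Now assume that $v(H_0)>n/(4r)$, and let $a=\lfloor n/(8r^3)\rfloor$. By Theorem~\ref{th::factor}, Waiter forces a $K_r$-factor on a set of $r(t+a)\le n$ vertices. He keeps $t$ of the cliques. Let $Z$ be the set of all vertices outside them, and let $Z'\subseteq Z$ be the vertex set of the other $a$ cliques. Both $Z'$ and $Z\setminus Z'$ have linear size, and all pairs in $Z$ which are not contained in $Z'$ are free. The graph $H_0$ has an independent set of size at least $v(H_0)/r\ge|Z'|$. By Lemma~\ref{lem::sparse}, Waiter can force a copy of $H_0$ on $Z$.
\end{proof}

We end with a comment on the limits of the method. It is natural to ask whether Waiter can force every spanning $H$ of bounded degree with a bias of order $n^{1/m_1(H)}$. Our proof does not show this. Lemmata~\ref{lem::shadow} and~\ref{lem::local} rely on the fact that the uncovered vertices can be grouped into tuples in almost any way. In a general spanning tree, for instance, the missing pieces are attached at prescribed places and cannot be interchanged, so a new idea is needed there.

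\end{document}
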